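\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\TT}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[KdV equation]{The effect of embedded singular spectrum on the KdV solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34B20, 37K15, 47B35}
\keywords{KdV equation, embedded singular spectrum, Hankel operators, Wigner--von Neumann potentials}

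\begin{abstract}
We study the Korteweg--de Vries (KdV) equation with real initial data $v'+p$, where $v\in L^2$ and $p\in L^1$. This class contains all Wigner--von Neumann potentials and allows dense embedded eigenvalues and singular continuous spectrum. We prove that the solution is the sum of the term produced by the classical inverse scattering formula and a term $-2\partial_x^2\log\tau$, where $\tau$ is a Fredholm determinant. The second term accounts for the whole embedded singular spectrum, and $\partial_x\log\tau$ tends to zero uniformly as $t\to\infty$. We also find the datum missing from the classical scattering data. With it the scattering transform is a bijection and the time evolution is linear. This extends Rybkin's formula for one explicit potential to all $H^{-1}$ data subject to the Szeg\H{o} and Blaschke conditions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

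The subject of this paper is the Cauchy problem for the Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
\partial_tu-6u\partial_xu+\partial_x^3u=0,\qquad u(x,0)=q(x),\qquad x\in\R,\ t\ge0,
\end{equation}
when the Schr\"odinger operator $\LL_q=-\partial_x^2+q$ may have singular spectrum inside $[0,\infty)$. For short-range $q$, the \emph{inverse scattering transform} of \cite{GGKM} leads to Dyson's formula
\begin{equation}\label{Dyson}
u(x,t)=-2\partial_x^2\log\det(I+\HH_{x,t}).
\end{equation}
Here $\HH_{x,t}$ is a Hankel operator built from the reflection coefficient $R$, the bound states $-\kappa_j^2$ and their norming constants $c_j$ (see \cite{GR15}). Under slower decay these classical data no longer determine $q$ \cite{ADM}, so \eqref{Dyson} fails in general.

Rybkin \cite{R21} found what replaces it for the potential
\begin{equation}\label{Q}
Q(x)=-2\partial_x^2\log\bigl(1+\rho|x|-\tfrac\rho2\sin2|x|\bigr),\qquad\rho>0,
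\end{equation}
which has the single embedded eigenvalue $+1$. In that case $u=u_0+u_1$, where $u_0$ is given by \eqref{Dyson} and $u_1=-2\partial_x^2\log\tau$ is due to the eigenvalue. He suggested that a whole class of data should admit such a treatment. He also named infinite embedded singular spectrum as the case in which the right scattering data are unknown.

Several related results are available. Novikov and Khenkin \cite{NK} constructed solutions whose transmission coefficient has finitely many real zeros. Grudsky and Rybkin \cite{GR22} showed that the classical data still suffice for weak resonances, under hypotheses on the Jost solutions. The closest result is \cite{R23}, where finitely many embedded eigenvalues, corresponding to simple real poles of the Jost solution, are inserted or removed by a Darboux transformation. The paper \cite{R26} gives a trace formula for data in $L^1\cap L^2$ supported on a half-line. The preprint \cite{L2} treats all $L^2$ data, but in terms of different quantities, the reflection coefficients of the two halves of $q$ at time zero. To our knowledge, the contribution of a general embedded singular spectrum has not been isolated before.

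We do this for the class
\[
\X=\{v'+p:\ v\in L^2(\R),\ p\in L^1(\R)\text{ real}\}\subset H^{-1}(\R).
\]
It contains $L^1$ and all locally integrable potentials with tails $c|x|^{-\alpha}\sin(2\omega x+\delta)+O(x^{-2})$, where $\alpha>1/2$, $\omega\neq0$ and $c$ is arbitrary. We assume nothing about the spectrum or about the behavior at zero energy. The results, stated in Section \ref{main}, are as follows.
\begin{itemize}
\item For every $q\in\X$ we have $u=u_0-2\partial_x^2\log\tau$. The Dyson term $u_0$ is itself a KdV solution, with the same classical data and no embedded singular spectrum. The function $\tau$ is a Fredholm determinant, and $\partial_x\log\tau$ is nonnegative and tends to zero uniformly as $t\to\infty$ (Theorem \ref{thm:main}).
\item The missing scattering datum is a quadratic form, which generalizes the norming constant. The completed data can be characterized, and they evolve linearly. Moreover, $\X$ is exactly the set of $q\in H^{-1}$ with $\sum\kappa_j<\infty$ and $\log(1-|R|^2)\in L^1$ (Theorem \ref{thm:bij}).
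\item When the eigenvalue of \eqref{Q} is replaced by any singular measure with compact support in $(0,\infty)$, the kernel of the determinant is explicit (Corollary \ref{cor}).
\end{itemize}
We do not cover all of $L^2$. Some restriction is unavoidable, since $(1+|x|)^{-1}$ has no Jost solutions and hence no classical scattering data.

As in \cite{R21}, we combine Hankel operators with short-range approximation. The two Hardy spaces attached below to the scattering data come from the work of Volberg and Yuditskii \cite{VY} on Jacobi matrices, where they produce two extreme solutions of the inverse problem; see also \cite{PVY,TT}. Following the flow by Toeplitz operators on a contour is an idea of the Sato--Segal--Wilson theory, in the form developed by Kotani \cite{Ko}. The characterization uses de Branges' computation of a reproducing kernel \cite[Theorem 23]{dB}.

\section{Analytic tools}

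\subsection{Hardy spaces and Herglotz functions}

Let $H^2$ be the Hardy space of $\C^+$, with inner product $\langle F,G\rangle=\frac1{2\pi}\int F\ov G\,dk$ and reproducing kernel $k_z(k)=i/(k-\bar z)$. We often use that a function of the Smirnov class $N^+$ with boundary values in $L^p$ belongs to $H^p$. Put
\[
(\J F)(k)=F(-k),\qquad F^\#(k)=\ov{F(-\bar k)}.
\]
The Hankel operator with symbol $\varphi$ is $\HH(\varphi)=\J\mathbb P_-\varphi$, where $\mathbb P_\pm$ are the Riesz projections.

We say that a nonconstant Herglotz function $m$ is of \emph{Blaschke type} if it is meromorphic and real on $(-\infty,0)$ and its poles $-y_j^2$ there satisfy $\sum y_j<\infty$. For such $m$, the function $m(k^2)$, $k\in\C^+$, is an outer function times the quotient of the Blaschke products of its zeros and poles \cite{Si}. In particular it has no singular inner factor.

\subsection{Scattering data and Hankel operators}

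Call $S=\{R,(\kappa_j,c_j)\}$ \emph{admissible} if $\J R=\ov R$, $|R|\le1$, the sequence $\kappa_1>\kappa_2>\dots>0$ is finite or infinite, $c_j>0$, and
\[
E(S):=4\sum_j\kappa_j+\frac1\pi\int_\R\log\frac1{1-|R|^2}\,dk<\infty .
\]
If there are no $\kappa_j$, we read $\kappa_1$ as $0$. Set
\[
B=\prod_j\frac{k-i\kappa_j}{k+i\kappa_j},\qquad
D=\exp\frac1{2\pi i}\int_\R\frac{\log(1-|R(s)|^2)}{s-k}\,ds,\qquad T=\frac DB,
\]
and let $B^N$ be the part of $B$ with $j>N$. Then
\begin{equation}\label{small}
|D(k)|\ge e^{-E(S)/(2\im k)},\qquad \|1-D\|^2+\|1-B\|^2+\|R\|^2\le CE(S).
\end{equation}
Indeed, the Poisson integral of $|1-D|^2$ at $iy$ is at most $2(1-D(iy))\le E(S)/y$, and we let $y\to\infty$. The same argument applies to $B$.

With $\eta_{x,t}(k)=e^{i(4k^3t+kx)}$ and $\xi_{x,t}=\eta_{x,t}^2$, define the evolved and the reflected data
\[
S_{x,t}=\{R\xi_{x,t},(\kappa_j,c_j\xi_{x,t}(i\kappa_j))\},\qquad
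S^\flat=\{-\ov RT/\ov T,(\kappa_j,|\Res(T,i\kappa_j)|^2/c_j)\}.
\]
Let $\mathcal L(S)$ be the Hilbert space of functions on $\R\cup\{i\kappa_j\}$ with the norm
\[
\|F\|_S^2=\tfrac12\|DF\|^2+\tfrac12\|P_F\|^2+\sum_jc_j|F(i\kappa_j)|^2,\qquad P_F:=\J F+RF.
\]
If $G$ is square integrable on $\R$, a direct computation gives
\begin{equation}\label{inner}
\langle F,G\rangle_S=\frac1{2\pi}\int_\R P_FG^\#\,dk+\sum_jc_jF(i\kappa_j)\ov{G(i\kappa_j)}.
\end{equation}
We need three closed subspaces:
\begin{gather*}
\hat H(S)=\{F\in D^{-1}H^2:\|F\|_S<\infty\},\qquad
\check H(S)=\ov{H^2\cap\hat H(S)},\\
\cN(S)=\hat H(S)\ominus\check H(S).
\end{gather*}
We write $[F]$ for the projection of $F\in\hat H(S)$ onto $\cN(S)$. It represents the singularities of $F$ on the real line. By dominated convergence, $\bigcup_NB^NH^2$ is dense both in $H^2$ and in $\check H(S)$. Since
\begin{equation}\label{point}
|F(z)|^2\le\frac{\|F\|_S^2}{|D(z)|^2\im z},\qquad F\in\hat H(S),
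\end{equation}
the spaces $\check H(S)$ and $\hat H(S)$ have reproducing kernels $\check K^S$ and $\hat K^S$.

By \eqref{inner}, $\|F\|_{S_{x,t}}^2$ is the quadratic form on $H^2$ of $I+\HH_{x,t}$, where
\begin{equation}\label{Hankel}
\HH_{x,t}=\HH\Bigl(R\xi_{x,t}-\sum_j\frac{ic_j\xi_{x,t}(i\kappa_j)}{k-i\kappa_j}\Bigr).
\end{equation}
If the sum is infinite, we take this closed form as the definition of $\HH_{x,t}$. The operator $I+\HH_{x,t}$ is nonnegative and injective, and
\begin{equation}\label{checkK}
\check K^{S_{x,t}}(z,z)=\|(I+\HH_{x,t})^{-1/2}k_z\|^2 .
\end{equation}

Define $F^\flat=P_F/T$ on $\R$ and $F^\flat(i\kappa_j)=ic_jF(i\kappa_j)/\Res(T,i\kappa_j)$. The same operation for $S^\flat$ takes $F^\flat$ back to $F$. Hence $\flat$ is a unitary map of $\mathcal L(S)$ onto $\mathcal L(S^\flat)$. It commutes with $\#$ and with multiplication by functions of $k^2$.

\begin{lemma}\label{dual}
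A function $F\in\mathcal L(S)$ is orthogonal to $\check H(S)$ if and only if $F^\flat\in\hat H(S^\flat)$, that is, if and only if
\[
BP_F\in H^2\quad\text{and}\quad\Res(P_F,i\kappa_j)=ic_jF(i\kappa_j)\ \text{ for all }j.
\]
\end{lemma}

\begin{proof}
By \eqref{inner}, the first condition expresses orthogonality to $BH^2$. Given that, evaluate \eqref{inner} for $G\in B^NH^2$ by residues.
\end{proof}

\begin{lemma}\label{free}
As $x\to+\infty$, both $\check K^{S_{x,0}}(z,z)$ and $\hat K^{S_{x,0}}(z,z)$ tend to $1/(2\im z)$.
\end{lemma}

\begin{proof}
For $F\in B^NH^2$ we have $\|F\|_{S_{x,0}}\to\|F\|$. This gives the lower bound for $\check K$. Now let $F_x$ lie in the unit ball of $\hat H(S_{x,0})$, and let $DF_x\to DF$ weakly in $H^2$ along a sequence. Take $G\in L^2$ supported in $\{|D|>\delta\}$, extended by zero at the points $i\kappa_j$. Since $e^{2ikx}DF_x\to0$ weakly, \eqref{inner} gives $\langle F_x,G\rangle_{S_{x,0}}\to\langle F,G\rangle$. Also $\|G\|_{S_{x,0}}\to\|G\|$. Thus $\|F\|\le1$, so $F\in H^2$ and $|F(z)|^2\le1/(2\im z)$. This gives the upper bound for $\hat K$.
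\end{proof}

The next lemma controls the large time behavior.

\begin{lemma}\label{decay}
For $F\in\cN(S)$ and $y\ge1$ we have $y|F(iy)|\le C\|F\|_S$, where $C$ depends only on $E(S)$. The limit $\ell_S(F)=\lim_{y\to\infty}yF(iy)$ exists, and
\[
\sup_{x\in\R}\|\ell_{S_{x,t}}\|\to0,\qquad t\to\infty.
\]
\end{lemma}

\begin{proof}
Put
\begin{equation}\label{Z}
Z=\J(DF)-BP_F=(\ov D-B)P_F-R\ov DF.
\end{equation}
By \eqref{small}, $\|Z\|_{L^1}\le C\|F\|_S$. By Lemma \ref{dual}, $D(iy)F(iy)=\langle Z,\J k_{iy}\rangle$. This proves the bound and shows that $\ell_S(F)=\frac1{2\pi}\int Z\,dk$.

Let $t_n\to\infty$, let $x_n$ be arbitrary, and let $F_n$ lie in the unit ball of $\cN(S_{x_n,t_n})$. Write $\xi_n=\xi_{x_n,t_n}$ and $P_n=\J F_n+R\xi_nF_n$. We may assume that $DF_n\to DF$ and $BP_n\to BP$ weakly in $H^2$, and that $-x_n/(12t_n)\to\lambda_0\in[-\infty,\infty]$. Let $\Omega_\pm=\{k\in\R:\pm(k^2-\lambda_0)>0\}$.

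On the support of $\phi\in C_c^\infty(\Omega_+)$ the phase of $\xi_n$ has derivative at least $ct_n$. One integration by parts gives $|\int\ov{\xi_n}\phi e^{-iks}dk|\le C/(t_n+s)$ for $s>0$, so $\|\mathbb P_+\ov{\xi_n}\phi\|\to0$. Hence $\xi_nG_n\to0$ weakly in $L^2(\Omega_+)$ for every bounded sequence $G_n\in H^2$. Likewise $\ov{\xi_n}G_n\to0$ weakly in $L^2(\Omega_-)$. On the sets $\{|D|>\delta\}$ we pass to the weak limit in
\[
P_n-R\xi_nF_n=\J F_n,\qquad \J P_n-\ov{R\xi_n}P_n=|T|^2F_n .
\]
We get $P=\J F$ on $\Omega_+$ and $P=|T|^2\J F$ on $\Omega_-$. So $PF^\#$ equals $|P|^2$ on $\Omega_+$ and $|T\J F|^2$ on $\Omega_-$, and it is integrable.

By Lemma \ref{dual}, $\Res(PF^\#,i\kappa_j)=id_j$, where $d_j=\lim c_j\xi_n(i\kappa_j)|F_n(i\kappa_j)|^2\ge0$. Since $BPF^\#\in H^1$,
\[
\frac1{2\pi}\int_\R B^NPF^\#\,dk=-\sum_{j\le N}d_jB^N(i\kappa_j)\le0.
\]
Letting $N\to\infty$ we find $F=P=0$. Thus the functions $Z_n$ given by \eqref{Z} tend to zero weakly in $L^2$. By the second expression in \eqref{Z}, their $L^1$ tails are uniformly small. Hence $\int Z_n\,dk\to0$.
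\end{proof}

\subsection{Toeplitz operators}

Fix $h>\kappa_1$. Let $x,t\in\R$ and $\ep\ge0$, with $\ep>0$ if $t<0$. Then $g=e^{-\ep k^4}\eta_{x,t}$ is bounded in the strip $0\le\im k\le h$. For $F\in\hat H(S_{x,t})$ put
\begin{equation}\label{Toep}
(\TT^\ep_{x,t}F)(k)=\frac{B(k)}{2\pi i}\int_{\R+ih}\frac{g(s)F(s)}{B(s)}\frac{ds}{s-k},\qquad\im k>h,
\end{equation}
and write $\TT_{x,t}=\TT^0_{x,t}$. This function continues analytically to $\C^+$. Below the line it equals
\begin{equation}\label{split}
\TT^\ep_{x,t}F=gF+B\Phi,
\end{equation}
where $\Phi$ is the same Cauchy integral taken for $\im k<h$. By \eqref{small}, $gF/B\in L^2(\R+ih)$, so $\Phi$ belongs to the Hardy space of $\{\im k<h\}$. Thus $\TT_{x,t}$ multiplies the real singularities of $F$ by $\eta_{x,t}$.

\begin{lemma}\label{toep}
The operator $\TT^\ep_{x,t}:\hat H(S_{x,t})\to\hat H(S)$ is bounded and maps $\check H(S_{x,t})$ into $\check H(S)$. For $t\ge0$, $\TT^\ep_{x,t}\to\TT_{x,t}$ strongly as $\ep\to0$, $\TT_{0,0}=I$, and
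\begin{equation}\label{back}
\TT^\ep_{-x,-t}\TT_{x,t}F-\TT^\ep_{0,0}F\in BH^2,\qquad\ep>0.
\end{equation}
Consequently $\TT_{x,t}F\in\check H(S)$ if and only if $F\in\check H(S_{x,t})$.
\end{lemma}

\begin{proof}
We have $\|gF\|_S=\|e^{-\ep k^4}F\|_{S_{x,t}}$ and $\|B\Phi\|_S\le\sqrt2\|\Phi\|$. Membership in $H^2$ or $D^{-1}H^2$ is checked on horizontal lines, by \eqref{split} in the strip and by \eqref{Toep} above it. Strong convergence follows by dominated convergence, and $\TT_{0,0}=I$ is Cauchy's formula. In \eqref{back} the terms $e^{-\ep k^4}F$ cancel. What remains is $B$ times a function with bounded $L^2$ norms on horizontal lines. For the last claim let $\ep\to0$ in \eqref{back}.
\end{proof}

\section{The class $\X$ and its short-range approximation}

For real $q\in H^{-1}$ the operator $\LL_q$ is defined by its quadratic form, and its negative spectrum is discrete. If $q=v'+p$, the equation $\LL_q\psi=k^2\psi$ is the system
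\begin{equation}\label{system}
\psi'=v\psi+\psi^{[1]},\qquad(\psi^{[1]})'=-v\psi^{[1]}+(p-v^2-k^2)\psi .
\end{equation}
Weyl theory holds with $\psi^{[1]}$ in place of $\psi'$. In particular the Weyl solutions span $L^2$ of a half-line, and the Weyl function determines the potential there \cite{E1,E2}.

Killip and Vi\c{s}an \cite{KV} proved that the KdV flow extends from the Schwartz class to a continuous flow on $H^{-1}(\R)$, whose orbits are distributional solutions. This is the meaning of ``solution'' below.

We use the following classical facts about real Schwartz potentials \cite{DT,Ma}. The Jost solutions $\psi_\pm\sim e^{\pm ikx}$, $x\to\pm\infty$, satisfy
\begin{equation}\label{scat}
\psi_-\psi_+'-\psi_-'\psi_+=\frac{2ik}T,\quad
T\psi_-=\ov{\psi_+}+R\psi_+\ \ (k\in\R),\quad
c_j=\|\psi_+(\cdot,i\kappa_j)\|_2^{-2},
\end{equation}
with admissible data $S=S(q)$ and $T=D/B$. The data of $q(-x)$ are $S^\flat$, and those of $u(\cdot+x,t)$ are $S_{x,t}$. The first trace formula reads
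\begin{equation}\label{trace}
\int q\,dx=E(S)-8\sum\kappa_j\ge-4\sum\kappa_j .
\end{equation}
The transform
\begin{equation}\label{transform}
f\mapsto F(k)=\int_0^\infty f(s)\psi_+(s,k)\,ds
\end{equation}
maps $L^2(0,\infty)$ onto $H^2$, and $\|F\|_S=\|f\|_2$. Finally, data with finitely many $\kappa_j$, $R\in C_c^\infty(\R\setminus\{0\})$ and $\sup|R|<1$ come from a Schwartz potential.

\subsection{Short-range approximation}

Note that finite measures belong to $\X$, since $\delta=((1-x)1_{[0,1]})'+1_{[0,1]}$ and we may convolve. We abbreviate $E(q)=E(S(q))$.

\begin{lemma}\label{bounds}
If $v,p\in C_c^\infty$, then $E(v'+p)\le C(\|v\|_2^2+\|p\|_1)$. Conversely, every Schwartz $q$ equals $v'+p$ with $\|v\|_2+\|p\|_1\le C(1+E(q))$.
\end{lemma}

\begin{proof}
Since $-\partial^2+2v'+4v^2\ge0$, we have $\LL_{v'+p}\ge\frac12\LL_{2p-4v^2}$. The first claim follows from \eqref{trace} and the inequality $\sum\kappa_j(V)\le\frac12\|V\|_1$ of \cite{HLT}.

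For the converse take a real $\phi\in C_c^\infty$ with $\|\phi\|_\infty,\|\phi'\|_2\le\frac12$, and let $b=\sqrt{1+\phi}$. The substitution $\psi=b\chi$, $dy=dx/b^2$ turns the quadratic form of $\LL_q$ into that of $-\partial_y^2+V$, where $V=b^2(qb^2-bb'')$. It turns $\|\psi\|_2^2$ into $\int b^4|\chi|^2dy$. By the min-max principle $\kappa_j(V)\le\frac32\kappa_j(q)$. Then \eqref{trace} gives
\[
\int(qb^2+b'^2)\,dx=\int V\,dy\ge-\tfrac32E(q).
\]
As $\int q\le E(q)$ and $\phi$ may be replaced by $-\phi$, we get $|\int q\phi|\le C(1+E(q))$. By the Hahn--Banach theorem $q=v'+\mu$, where $\mu$ is a measure and $\|v\|_2+\|\mu\|\le C(1+E(q))$. It remains to decompose $\mu$ as above.
\end{proof}

We write $S_n\to S$ if the following hold:
\begin{itemize}
\item $\sup E(S_n)<\infty$ and $R_n\to R$ locally in measure;
\item $\log(1-|R_n|^2)\to\log(1-|R|^2)$ in $L^1_{\rm loc}$;
\item $(\kappa_j^n)\to(\kappa_j)$ in $\ell^1$, finite sequences being padded with zeros, and $c_j^n\to c_j$ for every $j$ occurring in $S$.
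\end{itemize}
Then $D_n\to D$ and $B_n\to B$ in $\C^+$, and also locally in measure on $\R$ (for $D_n$, by Kolmogorov's weak type inequality). Hence $S_n^\flat\to S^\flat$. Clearly $(S_n)_{x,t}\to S_{x,t}$.

Suppose in addition that $F_n\in H^2$, $\sup\|F_n\|_{S_n}<\infty$ and $F_n\to F$ pointwise in $\C^+$. Then $F\in\hat H(S)$ and
\begin{equation}\label{weak}
D_nF_n\to DF,\qquad\J F_n+R_nF_n\to P_F\qquad\text{weakly in }L^2 .
\end{equation}
The first limit is clear, and the second is identified after multiplication by $|D_n|^2$. It follows that $\|\chi F\|_S\le\liminf\|\chi F_n\|_{S_n}$ for every bounded continuous function $\chi$ of $k^2\in\R$.

\begin{lemma}\label{approx}
For every $q\in\X$ there are $q_n\in C_c^\infty$ and admissible $S$ such that $q_n\to q$ in $H^{-1}$ and $S(q_n)\to S$.
\end{lemma}

\begin{proof}
Take $q_n=v_n'+p_n$ with $v_n,p_n\in C_c^\infty(\R\setminus\mathbb Z)$, $v_n\to v$ in $L^2$ and $p_n\to p$ in $L^1$. Cut $q_n$ at the integers $\pm N$ into pieces $q_n^-,q_n^0,q_n^+$. By Lemma \ref{bounds}, $E(q_n)$ is bounded and $\sup_nE(q_n^\pm)\to0$ as $N\to\infty$.

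Let $L$ denote the left reflection coefficient. The transfer matrix
\[
\begin{pmatrix}1/T&\ov L/\ov T\\ L/T&1/\ov T\end{pmatrix}
\]
of $q_n$ is the product of those of the three pieces. By \eqref{small}, the outer factors tend to $I$ in measure as $N\to\infty$, uniformly in $n$. For fixed $N$, \eqref{system} shows that the middle factor converges for $k\ne0$ and is uniformly $O(1/|k|)$ on bounded sets. So the product converges locally in measure. Its norm lies between $1/|T|$ and $2/|T|$. Hence $\log|1/T_n|$ is at most $\log8$ plus the same quantities for the pieces, and it is locally uniformly integrable. This gives the required convergence of $R_n$.

Let $\mathsf n(\kappa,q)$ count the eigenvalues below $-\kappa^2$, so that $\int_0^\infty\mathsf n\,d\kappa=\sum\kappa_j$. By the min-max principle,
\[
\mathsf n(\kappa,q_n)\le\mathsf n(\kappa,2q_m)+\mathsf n(\kappa,2q_n-2q_m).
\]
By Lemma \ref{bounds} the functions $\mathsf n(\cdot,q_n)$ are therefore uniformly integrable. They converge a.e., because $\LL_{q_n}\to\LL_q$ in the norm resolvent sense. Thus $(\kappa_j^n)$ converges in $\ell^1$.

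Finally, $c_j^n=\phi_j^n(N)^2/\psi_{n,+}(N,i\kappa_j^n)^2$, where the normalized eigenfunctions $\phi_j^n$ converge to a function with finitely many zeros. In terms of the data of $q_n^+(\cdot+N)$ we have $e^{-ikN}\psi_{n,+}(N,k)=(B+LB)/D$, with $LB\in H^2$. By \eqref{small} this is close to $1$ near $i\kappa_j$ for large $N$, uniformly in $n$. So $c_j^n$ stays in a compact subset of $(0,\infty)$, and we pass to a diagonal subsequence.
\end{proof}

\subsection{Scattering theory in $\X$}

Let $\mathbb P_{\rm s}$ be the spectral projection of $\LL_q$ onto its singular spectrum in $[0,\infty)$.

\begin{theorem}\label{direct}
Every $q\in\X$ has the following properties.
\begin{enumerate}
\item (Scattering data) For $k\in\C^+$ there are solutions with $e^{\mp ikx}\psi_\pm(x,k)\to1$ as $x\to\pm\infty$. They have nontangential limits for a.e.\ real $k$. They satisfy \eqref{scat} with unique admissible data $S=S(q)$ and $T=D/B$.
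\item (Parseval identity) The range $\cH(q)$ of \eqref{transform} satisfies $\check H(S)\subset\cH(q)\subset\hat H(S)$, and
\begin{equation}\label{Pars}
\|f\|_2^2=\|F\|_S^2+\fs_q(F),\qquad\fs_q(F):=\|\mathbb P_{\rm s}f\|_2^2 .
\end{equation}
The form $\fs_q$ vanishes on $\check H(S)$. Extended by $+\infty$, it is lower semicontinuous on $\hat H(S)$.
\end{enumerate}
Moreover, let $q_n$ be Schwartz and $S_n=S(q_n)\to S$. Then there is $q\in\X$ with $S(q)=S$ such that, along a subsequence, $\psi_{n,+}(\cdot,k)\to\psi_+(\cdot,k)$ in $L^2(0,\infty)$ for all $k\in\C^+$. If $q_n$ converges in $H^{-1}$, its limit is $q$. Along this subsequence,
\begin{equation}\label{lsc}
\|F\|_S^2+\fs_q(F)\le\liminf\|F_n\|_{S_n}^2\quad\text{if }F_n\in H^2,\ F_n\to F\text{ pointwise}.
\end{equation}
\end{theorem}

\begin{proof}
We start from a sequence $q_n$, construct $q$, and verify (1) and (2) for it. By Lemma \ref{approx} this covers all of $\X$.

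\emph{The limit potential.} By \eqref{point}, applied to the translates of $q_n$,
\begin{equation}\label{tail}
\int_x^\infty|\psi_{n,+}(s,z)|^2ds\le\frac{e^{-2x\im z}}{|D_n(z)|^2\im z},
\end{equation}
and similarly for $\psi_{n,-}$. Write $q_n=v_n'+p_n$ as in Lemma \ref{bounds}. The local energy estimate bounds $\psi_{n,\pm}$ in $H^1_{\rm loc}$, and then \eqref{system} bounds $\psi_{n,\pm}^{[1]}$ in $W^{1,1}_{\rm loc}$. Pass to a subsequence such that $\psi_{n,\pm}\to\psi_\pm$ locally uniformly in $(x,k)$, $v_n\to v$ weakly in $L^2$, and $p_n-v_n^2$ tends vaguely to a finite measure $\mu$. Since $\psi^{[1]}_{n,\pm}$ is precompact in $L^2_{\rm loc}$, we may pass to the limit in \eqref{system}. We obtain $\LL_q\psi_\pm=k^2\psi_\pm$ with $q=v'+v^2+\mu\in\X$.

The first and third relations in \eqref{scat} persist, the third by \eqref{tail} and its left analog. If $q_n$ converges in $H^{-1}$, then $\psi_\pm$ also solve the equation with the limit potential, which therefore equals $q$.

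\emph{The range of the transform.} Applying \eqref{weak} to $F_n=\int f\psi_{n,+}$ gives $F\in\hat H(S)$ and $\|F\|_S\le\|f\|_2$. Next, if $F_n=\int f_n\psi_{n,+}\to F$ pointwise, then $F$ is the transform of any weak limit point of $f_n$. This proves \eqref{lsc}, with $\fs_q(F)$ read for the moment as $\|f\|_2^2-\|F\|_S^2$. Taking $F_n=B_n^NG$ with $G\in H^2$ shows that $\fs_q=0$ on $B^NH^2$, and hence on $\check H(S)$.

\emph{Jost asymptotics.} The same inclusions hold for the translates of $q$. By Lemma \ref{free},
\[
e^{2x\im z}\int_x^\infty|\psi_+(s,z)|^2ds\to\frac1{2\im z},\qquad x\to+\infty.
\]
By \eqref{system} and \eqref{tail}, every limit point of $e^{-ikx}\psi_+(x+s,k)$ has the form $c(k)e^{iks}$ with $c$ analytic. The last display gives $|c|=1$, and $c(iy)\ge0$ for $y>\kappa_1$. So $c=1$. The same argument applies to $\psi_-$.

\emph{Boundary values.} For $f\in C_c^\infty(0,\infty)$ the functions $\int f\psi_\pm$ are of bounded type. Expand $\psi_\pm$ in a fundamental system that is entire in $k^2$. Two suitable choices of $f$ show that the coefficients have nontangential limits a.e. The second relation in \eqref{scat}, tested against $f$, passes to the limit by \eqref{weak}. Together with the first relation it shows that $\psi_+$ and $\ov{\psi_+}$ are independent, so $R$ is unique.

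The Green function is $\frac i{2k}T\psi_-(x)\psi_+(s)$ for $x<s$. Stone's formula and \eqref{scat} now show that the absolutely continuous part of $f$ has squared norm
\[
\frac1{2\pi}\int_0^\infty\bigl(|F|^2+|\J F|^2+2\operatorname{Re}(RF\ov{\J F})\bigr)dk=\tfrac12\|DF\|^2+\tfrac12\|P_F\|^2 .
\]
The negative eigenvalues contribute $\sum c_j|F(i\kappa_j)|^2$. This proves \eqref{Pars}, first for test functions and then by density. Lower semicontinuity follows from weak compactness in $L^2(0,\infty)$.
\end{proof}

We give $\cH(q)$ the norm $\|f\|_2$. Its reproducing kernel is
\begin{equation}\label{kernel}
K^q(k,z)=\int_0^\infty\psi_+(s,k)\ov{\psi_+(s,z)}\,ds
=\frac{\psi_+^{[1]}(0,k)\ov{\psi_+(0,z)}-\psi_+(0,k)\ov{\psi_+^{[1]}(0,z)}}{k^2-\bar z^2}.
\end{equation}

\begin{lemma}\label{large}
Let $q=v'+p\in\X$, $U(x)=-v(x)+\int_x^\infty p$ and $M_y(x)=e^{yx}\psi_+(x,iy)$. As $y\to\infty$, $M_y=1+O(y^{-1/2})$ uniformly and $2y(M_y-1)\to U$ in $L^2+L^\infty$. Consequently,
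\begin{equation}\label{recover}
y^2\Bigl(K^{q(\cdot+x)}(iy,iy)-\frac1{2y}\Bigr)\to\frac{U(x)}2\quad\text{in }L^2_{\rm loc}.
\end{equation}
\end{lemma}

\begin{proof}
The operator $(\partial-2y)^{-1}:L^1\to L^2$ has norm $O(y^{-1/2})$, and $\|(\partial-2y)^{-1}q\|_2\to0$. By the contraction principle, the equation
\begin{equation}\label{Ric}
\nu'-2y\nu+\nu^2=q
\end{equation}
has a solution with $\|\nu\|_2\to0$. Then $\exp(-yx+\int_0^x\nu)$ is a Weyl solution, so $\nu=(\log M_y)'$. Since $M_y(+\infty)=1$, integration gives $2y\log M_y=U+\nu-\int_x^\infty\nu^2$. Thus $\log M_y$ is $O(1/y)$ in $L^2+L^\infty$ and its derivative is bounded in $L^2$. It is therefore uniformly $O(y^{-1/2})$, and the claims about $M_y$ follow. The left side of \eqref{recover} equals $\int_x^\infty ye^{-2y(s-x)}\,y(M_y(s)^2-1)\,ds$.
\end{proof}

\begin{theorem}\label{evol}
Let $q\in\X$, $S=S(q)$, and let $u$ solve \eqref{KdV}. For $x\in\R$ and $t\ge0$, the potential $\tilde q=u(\cdot+x,t)$ belongs to $\X$, and
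\begin{equation}\label{law}
S(\tilde q)=S_{x,t},\qquad\fs_{\tilde q}(F)=\fs_q(\TT_{x,t}F),\quad F\in\hat H(S_{x,t}).
\end{equation}
\end{theorem}

\begin{proof}
Take $q_n$ from Lemma \ref{approx}. The corresponding $\tilde q_n$ converge to $\tilde q$ in $H^{-1}$, and their data $\tilde S_n$ converge to $S_{x,t}$. By Theorem \ref{direct}, $\tilde q\in\X$ and $S(\tilde q)=S_{x,t}$. This holds for $t$ of either sign. We claim that, again for either sign,
\begin{equation}\label{ineq}
\fs_q(\TT^\ep_{x,t}F)\le\fs_{\tilde q}(F),\qquad\ep>0.
\end{equation}
Let $F$ and $F_n$ be the transforms of one function $f$ with respect to $\tilde q$ and $\tilde q_n$. Form $G=gF+B\Phi$ and $G_n=gF_n+B_n\Phi_n\in H^2$ as in \eqref{split}. Since $g$ decays on $\R+ih$, we have $G_n\to G$ pointwise and $B_n\Phi_n\to B\Phi$ strongly in $L^2(\R)$. Also $B_n\Phi_n$ vanishes at all $i\kappa_j^n$. By \eqref{inner} and \eqref{weak},
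\[
\|G_n\|_{S_n}^2-\|gF_n\|_{S_n}^2\to\|G\|_S^2-\|gF\|_S^2 .
\]
With $\chi=(1-e^{-2\ep k^4})^{1/2}$ we have $\|gF_n\|_{S_n}^2=\|f\|_2^2-\|\chi F_n\|_{\tilde S_n}^2$. Hence
\[
\limsup\|gF_n\|_{S_n}^2\le\|f\|_2^2-\|\chi F\|_{S_{x,t}}^2=\fs_{\tilde q}(F)+\|gF\|_S^2 .
\]
Adding the two displays and using \eqref{lsc} gives \eqref{ineq}.

Now let $t\ge0$. Sending $\ep\to0$ in \eqref{ineq} gives $\fs_q(\TT_{x,t}F)\le\fs_{\tilde q}(F)$. Conversely, \eqref{back} and \eqref{ineq}, with $q$ and $\tilde q$ interchanged, give
\[
\fs_{\tilde q}(\TT^\ep_{0,0}F)=\fs_{\tilde q}(\TT^\ep_{-x,-t}\TT_{x,t}F)\le\fs_q(\TT_{x,t}F).
\]
We let $\ep\to0$ once more.
\end{proof}

\begin{theorem}\label{minimal}
For every admissible $S$ there is $q_0\in\X$ with $S(q_0)=S$ whose KdV evolution $u_0$ satisfies $\cH(u_0(\cdot+x,t))=\check H(S_{x,t})$ for all $x\in\R$, $t\ge0$.
\end{theorem}

\begin{proof}
Let $S^{\ep,N}$ consist of $(1-\ep)R$ and the first $N$ pairs $(\kappa_j,c_j)$. On $H^2$ the forms $\|F\|^2_{S^{\ep,N}}$ are at least $\ep\|F\|^2$. They increase with $N$ to a limit that is at least $(1-\ep)\|F\|_S^2$. By weak compactness in $H^2$,
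\[
\lim_N\check K^{S^{\ep,N}}(z,z)\le(1-\ep)^{-1}\check K^S(z,z).
\]
Next approximate $(1-\ep)R$ in $L^2$ by symmetric functions in $C_c^\infty(\R\setminus\{0\})$ of modulus at most $1-\ep$. The corresponding operators $I+\HH\ge\ep$ converge strongly, and so do their inverses.

A diagonal choice gives Schwartz $q_n$ with $S(q_n)\to S$ and $\limsup K^{q_n}(z,z)\le\check K^S(z,z)$ on a countable dense set of $z$. The limit $q_0$ from Theorem \ref{direct} has $K^{q_0}(z,z)\le\check K^S(z,z)$. Since $\check H(S)$ is isometrically contained in $\cH(q_0)$, the two spaces coincide. The statement for all $x,t$ follows from \eqref{law} and Lemma \ref{toep}.
\end{proof}

\section{Main results}\label{main}

For $t\ge0$ and $f\in\cN(S)$ put
\[
\fg_{x,t}(f)=\inf\{\|F\|_{S_{x,t}}^2:\ F\in\hat H(S_{x,t}),\ [\TT_{x,t}F]=f\},\qquad\inf\emptyset=\infty .
\]
This form depends on the classical data only. Suppose that $\mathfrak a$ and $\mathfrak b$ are positive forms with a common domain that is complete under $\mathfrak b$. If $\mathfrak a(f)=\mathfrak b(Af,f)$ with $A-I$ of trace class, we write $\det(\mathfrak a/\mathfrak b)=\det A$.

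\begin{theorem}\label{thm:main}
Let $q\in\X$, $S=S(q)$, and let $\HH_{x,t}$ be the Hankel operator \eqref{Hankel}. The solution of \eqref{KdV} is $u=u_0+u_1$, where
\begin{gather}
u_0(x,t)=-2\partial_x\lim_{y\to\infty}y^2\bigl(\|(I+\HH_{x,t})^{-1/2}k_{iy}\|^2-\|k_{iy}\|^2\bigr),\label{u0}\\
u_1(x,t)=-2\partial_x^2\log\tau(x,t),\qquad\tau(x,t)=\det\frac{\fs_q+\fg_{x,t}}{\fs_q+\fg_{0,t}}>0.\label{u1}
\end{gather}
The limit is taken in $L^2_{\rm loc}$ and the derivatives are distributional. If $\HH_{x,t}$ is of trace class for all $x$, then $u_0=-2\partial_x^2\log\det(I+\HH_{x,t})$. Furthermore:
\begin{enumerate}
\item $u_0$ is a KdV solution in $\X$ with the same classical scattering data as $u$, and $\LL_{u_0(\cdot,t)}$ has no singular spectrum in $[0,\infty)$.
\item $u_1\equiv0$ if and only if $\cH(q)=\check H(S)$. In particular $u_1\not\equiv0$ whenever $\LL_q$ has singular spectrum in $[0,\infty)$.
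\item $0\le\partial_x\log\tau\le C$, where $C$ depends only on $E(S)$, and
\[
\|\partial_x\log\tau(\cdot,t)\|_{L^\infty(\R)}\to0,\qquad t\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1. The Dyson term.} Let $u_0$ be the solution from Theorem \ref{minimal}. Formula \eqref{u0} follows from \eqref{checkK} and \eqref{recover}. By \eqref{Pars}, the projection $\mathbb P_{\rm s}$ of $u_0(\cdot,t)$ vanishes on $L^2(x,\infty)$ for every $x$. This proves (1). By \eqref{law} and \eqref{recover} the pair $(S,\fs_q)$ determines $u$, and (2) follows.

Suppose that $\HH_{x,t}$ is of trace class for all $x$. After a Fourier transform, $\HH_{x_0,t}$ is an operator on $L^2(x_0,\infty)$ with kernel $\langle a(s'),b(s)\rangle_{\ell^2}$, where $a,b\in L^2((x_0,\infty);\ell^2)$. For $x>x_0$, $\HH_{x,t}$ is its compression to $L^2(x,\infty)$. With $A_x=\int_x^\infty\langle\cdot,b(s)\rangle a(s)\,ds$ we get
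\[
\partial_x\log\det(I+\HH_{x,t})=\partial_x\log\det(I+A_x)=-\langle(I+A_x)^{-1}a(x),b(x)\rangle .
\]
Since $yk_{iy}$ corresponds to $ye^{-y(s-x)}$, the limit in \eqref{u0} has the same value at the Lebesgue points of $a$ and $b$.

\emph{Step 2. The difference of the Jost solutions.} Fix $t$. Let $\psi$ and $\psi_0$ be the right Jost solutions of $u(\cdot,t)$ and $u_0(\cdot,t)$. Let $U,U_0$ be the corresponding functions from Lemma \ref{large}, and put $w=(U-U_0)/2$. Then $u-u_0=-2\partial_xw$.

Let $\cH_x$ and $\cH_x^0$ be the images of $L^2(x,\infty)$ under $f\mapsto\int f\psi$ and $f\mapsto\int f\psi_0$. By Theorems \ref{direct} and \ref{minimal}, $\cH_x^0=e^{ikx}\check H(S_{x,t})$ is isometrically contained in $\cH_x$. Put $\cE_x=\cH_x\ominus\cH_x^0$. By \eqref{Pars}, $e^{-ikx}\cE_x$ is contractively contained in $\cN(S_{x,t})$. We claim that for a.e.\ $x$
\begin{equation}\label{ex}
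e_x:=\psi(x,\cdot)-\psi_0(x,\cdot)\in\cE_x,\qquad\|e_x\|^2=\lim_{y\to\infty}ye^{yx}e_x(iy)=w(x).
\end{equation}
The reproducing kernel of $\cE_x$ at $iy$, multiplied by $ye^{yx}$, is
\[
d_y(k)=ye^{yx}\int_x^\infty\bigl(\psi(s,k)\psi(s,iy)-\psi_0(s,k)\psi_0(s,iy)\bigr)ds .
\]
By Lemma \ref{large}, $d_y\to e_x$ pointwise. By the same lemma, along a sequence of $y$ and for a.e.\ $x$, both $\|d_y\|^2$ and $ye^{yx}e_x(iy)$ tend to $w(x)$. So $d_y\to e_x$ weakly in $\cE_x$, and $\|e_x\|^2=\lim\langle e_x,d_y\rangle=w(x)$. The full limit in \eqref{ex} exists by Lemma \ref{decay}. It follows from \eqref{ex} that
\begin{equation}\label{wbound}
0\le w(x)\le\|\ell_{S_{x,t}}\|^2 .
\end{equation}

\emph{Step 3. The determinant.} Fix $x_0$ and let $x<x_0$. The map
\[
\phi\mapsto\int_x^{x_0}\phi(s)\psi_0(s,\cdot)\,ds=\int_x^{x_0}\phi(s)\psi(s,\cdot)\,ds-\int_x^{x_0}\phi(s)e_s\,ds
\]
is unitary from $L^2(x,x_0)$ onto $\cH_x^0\ominus\cH_{x_0}^0$. The last integral converges in $\cH_x$ by \eqref{ex}. Hence the projection of $F=\int f\psi\in\cH_x$ onto this space corresponds to
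\begin{equation}\label{proj}
\phi(s)=f(s)-\langle F,e_s\rangle,\qquad x<s<x_0 .
\end{equation}
Let $\iota_x:\cE_{x_0}\to\cE_x$ be the orthogonal projection. By \eqref{proj},
\[
\|\iota_xF\|^2=\|F\|^2-\int_x^{x_0}|\langle\iota_sF,e_s\rangle|^2ds .
\]
By Gronwall's inequality $\iota_x$ is bounded below.

It is also onto. Indeed, an element $F=\int f\psi\in\cE_x$ orthogonal to its range is orthogonal to $\cH_{x_0}$, so $f$ is supported in $[x,x_0]$. Then \eqref{proj} gives $|f(s)|^2\le w(s)\int_s^{x_0}|f|^2$, which forces $f=0$.

The operator
\[
G_x=\iota_x^*\iota_x=I-\int_x^{x_0}\langle\cdot,\iota_s^*e_s\rangle\,\iota_s^*e_s\,ds
\]
is therefore positive and invertible, and $G_x-I$ is absolutely continuous in the trace norm. Since $\iota_x$ is invertible,
\[
\partial_x\log\det G_x=\langle G_x^{-1}\iota_x^*e_x,\iota_x^*e_x\rangle=\|e_x\|^2=w(x).
\]

By \eqref{Pars}, \eqref{law} and Lemma \ref{toep}, the map $F\mapsto[\TT_{x,t}(e^{-ikx}F)]$ is unitary from $\cE_x$ onto the domain of $\fs_q+\fg_{x,t}$, normed by this form. By \eqref{Toep}, $\TT_{x,t}(e^{-ikx}F)$ does not depend on $x$. So in these coordinates $\iota_x$ is the identity map. Taking $x_0>\max(x,0)$ we get $\tau(x,t)=\det G_x/\det G_0$, and hence $\partial_x\log\tau=w$. This proves \eqref{u1}. Part (3) follows from \eqref{wbound} and Lemma \ref{decay}.
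\end{proof}

We now determine which forms $\fs_q$ occur. Let $\alpha=e^{i\pi/4}$, $\alpha'=-\bar\alpha$ and $\beta(k)=(k^2+i)/(k^2-i)$. A \emph{norming form} for $S$ is a lower semicontinuous quadratic form $\fs:\hat H(S)\to[0,\infty]$ such that
\begin{equation}\label{axioms}
\fs=0\text{ on }\check H(S),\qquad\fs(F^\#)=\fs(F),\qquad\fs(\beta F)=\fs(F)\text{ if }F(\alpha)=0 .
\end{equation}
The model is $c|\Res(F,\omega)|^2$ for an eigenvalue $\omega^2>0$. It is the analog of the term $c_j|F(i\kappa_j)|^2$ for a negative one.

\begin{theorem}\label{thm:bij}
The map $q\mapsto(S(q),\fs_q)$ is a bijection of $\X$ onto the set of all pairs consisting of admissible data and a norming form for them. The KdV flow acts on these pairs by \eqref{law}.

A real $q\in H^{-1}$ belongs to $\X$ if and only if $\sum\kappa_j<\infty$ and its Weyl functions satisfy
\begin{equation}\label{Szego}
\log\frac{4\im m_+(k^2)\im m_-(k^2)}{|m_+(k^2)+m_-(k^2)|^2}\in L^1((0,\infty),dk).
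\end{equation}
\end{theorem}

Here $m_\pm=\pm\psi_\pm^{[1]}(0)/\psi_\pm(0)$ for Weyl solutions $\psi_\pm$. For $q\in\X$ the fraction in \eqref{Szego} equals $1-|R|^2$ by \eqref{scat}. We first build a potential from two Weyl functions.

\begin{lemma}\label{glue}
Let $m_\pm$ be Herglotz functions of Blaschke type that satisfy \eqref{Szego} and $m_\pm(-y^2)=-y+O(y^{1/2})$. Then they are the Weyl functions of some $q=v'+p\in\X$. Its Jost solutions satisfy
\begin{equation}\label{apm}
\frac{ik+m_\pm}{2ik}\,\psi_\pm(0,k)=\frac{B_\pm}{D_\pm}.
\end{equation}
Here $B_\pm$ is the Blaschke product of the zeros of $ik+m_\pm$, and $D_\pm$ is the function $D$ formed from $r_\pm=(ik-m_\pm)/(ik+m_\pm)$.
\end{lemma}

\begin{proof}
The function
\[
1-r_+r_-=\frac{2ik(m_++m_-)}{(ik+m_+)(ik+m_-)}
\]
has no singular inner factor. At $k=iy$ both it and its Blaschke factors are $1+O(1/y)$. So the Poisson integral of $\log|1-r_+r_-|$ at $iy$ is $O(1/y)$. The fraction in \eqref{Szego} equals $(1-|r_+|^2)(1-|r_-|^2)/|1-r_+r_-|^2$. Hence the nonnegative functions $-\log(1-|r_\pm|^2)$ have Poisson integrals $O(1/y)$, and they are integrable.

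The function $r_+B_+$ is bounded and analytic, and the residues of $r_+$ have the form $ic_j$ with $c_j>0$. So $r_+$, its poles and these $c_j$ form admissible data $S^+$. Evaluating \eqref{inner} by residues gives $\|F\|_{S^+_{x,0}}=\|F\|$ for $F\in B_+^NH^2$ and $x\ge0$. By \eqref{recover}, the potential assigned to $S^+$ by Theorem \ref{minimal} vanishes for $x>0$. Its reflection $q_+$ is supported in $[0,\infty)$. By \eqref{scat}, the right Jost solution of $q_+$ equals $(e^{ikx}+r_+e^{-ikx})B_+/D_+$ for $x<0$.

We can write $q_+=v_+'+p_+$ with $v_+,p_+$ supported in $[0,\infty)$. Indeed, truncating any decomposition changes $q_+$ only by a multiple of $\delta$, and $\delta$ has such a decomposition. Construct $q_-$ symmetrically and take $v=v_++v_-$, $p=p_++p_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bij}]
\emph{Step 1. Necessity and injectivity.} If $F$ is the transform of $f$, then $F^\#$ is the transform of $\bar f$. If $F(\alpha)=0$, then $(\LL_q+i)(\LL_q-i)^{-1}f$ is supported in $[0,\infty)$ and has transform $\beta F$. The analogous statement holds for $\alpha'$ and $1/\beta$. The Cayley transform is unitary and commutes with $\mathbb P_{\rm s}$, so $\fs_q$ is a norming form. Injectivity follows from \eqref{law} and \eqref{recover}.

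\emph{Step 2. The right half-line.} Let $\fs$ be a norming form for $S$. Let $\cH$ be its domain, with squared norm $\|\cdot\|_S^2+\fs$, and let $K_z=K(\cdot,z)$ be its reproducing kernel. Multiplication by $\beta$ is unitary from $\cH\ominus K_\alpha$ onto $\cH\ominus K_{\alpha'}$, and $K_{\alpha'}=K_\alpha^\#$. Comparing the kernels of these two subspaces gives
\[
-2iK(\alpha,\alpha)(k^2-\bar z^2)K(k,z)=A(k)\ov{A(z)}-A^\#(k)\ov{A^\#(z)},\qquad A=(k^2+i)K_\alpha .
\]
In particular $V=\operatorname{span}\{A,A^\#\}\subset N^+$ has dimension two.

Let $\psi_{0,\pm}$ be the Jost solutions of the potential $q_0$ from Theorem \ref{minimal}. By Lemma \ref{decay}, the functions $y(K-\check K^S)(\cdot,iy)$ are bounded in $\cH\ominus\check H(S)\subset\cN(S)$. Let $e$ be a weak limit point as $y\to\infty$. Then $\psi:=\psi_{0,+}(0,\cdot)+e$ is a pointwise limit of the functions $y^{-1}(k^2+y^2)K_{iy}\in V$. So $\psi\in V$, $\psi^\#=\psi$, and $\psi(iy)=1+O(y^{-1/2})$. Choose $\psi_1=\psi_1^\#\in V$ such that
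\begin{equation}\label{K}
(k^2-\bar z^2)K(k,z)=\psi_1(k)\ov{\psi(z)}-\psi(k)\ov{\psi_1(z)}.
\end{equation}
Since $K(z,z)>0$, the functions $\psi$ and $\psi_1$ have no common zeros, and $m_+(k^2)=\psi_1/\psi$ is a Herglotz function of Blaschke type. By Lemmas \ref{decay} and \ref{large},
\[
m_+'(-y^2)=\frac{K(iy,iy)}{\psi(iy)^2}=\frac{1+O(y^{-1/2})}{2y}.
\]
Hence $m_+(-y^2)=-y+O(y^{1/2})$.

\emph{Step 3. The left half-line.} Let $\mathcal K$ be the completion of $\cH/\ker\fs$ with respect to $\fs$. Every class in $\cH/\ker\fs$ contains a function vanishing at $\alpha$ and one vanishing at $\alpha'$. So $\beta$ induces a unitary operator on $\mathcal K$. Together with multiplication by $\beta$ it gives a unitary operator $\mathbb U$ on $\mathcal L(S)\oplus\mathcal K$.

Embed $\cH$ diagonally in this sum, and let $\cH^-$ be its orthogonal complement. An element of $\cH^-$ is determined by its first component $G$, and we identify it with $G^\flat$. By Lemma \ref{dual}, $\cH^-$ contains $\check H(S^\flat)$ isometrically and lies contractively in $\hat H(S^\flat)$. The involution $\#$ acts on it isometrically. Let $K^-$ be its reproducing kernel.

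The operator $\mathbb U$ maps $\cH^-\oplus\C K_\alpha$ onto $\cH^-\oplus\C K_{\alpha'}$. If $X\in\cH^-$ vanishes at $\alpha$, then $\mathbb UX\perp\check H(S)$ by Lemma \ref{dual}. As $K_{\alpha'}$ is not orthogonal to $\check H(S)$, it follows that $\mathbb UX\in\cH^-$. The same argument for $\mathbb U^{-1}$ shows that $\mathbb U$ maps $\cH^-\ominus K^-_\alpha$ onto $\cH^-\ominus K^-_{\alpha'}$. So the kernel identity of Step 2 holds for $K^-$, with $A_-=(k^2+i)K_\alpha^-$.

It also follows that $\mathbb U$ maps $\operatorname{span}\{K_\alpha,K_\alpha^-\}$ onto $\operatorname{span}\{K_{\alpha'},K_{\alpha'}^-\}$. Take first components, multiply by $k^2-i$ and apply $\flat$. On $\R$ we find
\[
\operatorname{span}\{A^\flat,A_-\}=\operatorname{span}\{(A^\#)^\flat,A_-^\#\},
\]
and therefore $V^\flat=\operatorname{span}\{A_-,A_-^\#\}$. Thus $\psi^\flat,\psi_1^\flat\in N^+$, and for some real $c$
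\[
(k^2-\bar z^2)K^-(k,z)=c\bigl(\psi_1^\flat(k)\ov{\psi^\flat(z)}-\psi^\flat(k)\ov{\psi_1^\flat(z)}\bigr).
\]
By \eqref{scat}, $\psi^\flat=\psi_{0,-}(0,\cdot)+e^\flat$ with $e^\flat\in\hat H(S^\flat)$. So $\psi^\flat(iy)=1+O(y^{-1/2})$. As in Step 2, $m_-=c\psi_1^\flat/\psi^\flat$ is of Blaschke type and $m_-(-y^2)=-y+O(y^{1/2})$.

\emph{Step 4. The potential.} For $G\in BH^2$, \eqref{inner} gives $\ov{G(z)}=\frac1{2\pi}\int TK_z^\flat G^\#dk$. By \eqref{K} the integrand has a single pole in $\C^+$, at $-\bar z$. Computing its residue we get
\begin{equation}\label{Wr}
\psi^\flat\psi_1-\psi_1^\flat\psi=2ik/T .
\end{equation}
Letting $k=iy\to i\infty$ shows that $c=-1$. On the real line, \eqref{Wr} says that $|\psi|^2\im m_+=|\psi^\flat|^2\im m_-=k$. So the fraction in \eqref{Szego} is $|T|^2$, and Lemma \ref{glue} gives a potential $q\in\X$.

Put $a_+=(ik+m_+)\psi/(2ik)$ and $a_-=(ik+m_-)\psi^\flat/(2ik)$. These functions lie in $N^+$ and tend to $1$ at $i\infty$. They have the same zeros and the same boundary moduli as $B_\pm/D_\pm$. Since $a_+a_-(1-r_+r_-)=1/T$, they have no singular inner factors. So $a_\pm=B_\pm/D_\pm$.

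By \eqref{apm}, the Jost solutions of $q$ have Cauchy data $(\psi,\psi_1)$ and $(\psi^\flat,\psi_1^\flat)$ at $0$. Hence $q$ has the coefficients $T$ and $R$, and $\cH(q)=\cH$ isometrically by \eqref{kernel}. Comparing the norms of a function in $H^2$ that vanishes at all $i\kappa_l$ except $i\kappa_j$ shows that the norming constants agree. Thus $S(q)=S$ and $\fs_q=\fs$.

\emph{Step 5. The description of $\X$.} Necessity is part of Theorem \ref{direct}. Conversely, write $q\in H^{-1}$ as $v'+p$ with $v,p\in L^2$. Let $\nu$ be the small solution of \eqref{Ric} and put $\zeta=\nu-v$. Then $m_+(-y^2)=-y+\zeta(0)$ and $\zeta'=2y\nu-\nu^2+p$. Therefore
\[
\|\zeta\|_\infty^2\le2\int|\zeta\zeta'|\le Cy+C\|\zeta\|_\infty,
\]
so $\zeta(0)=O(y^{1/2})$. The same holds for $m_-$. The poles of $m_\pm$ are Dirichlet eigenvalues, so $m_\pm$ are of Blaschke type by the min-max principle. Lemma \ref{glue} gives a potential in $\X$ with the same Weyl functions. It agrees with $q$ on both open half-lines. It cannot differ from $q$ by a nonzero multiple of $\delta$, since that would change $m_++m_-$.
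\end{proof}

We finish with a family for which $\tau$ is explicit. Let $\sigma\neq0$ be any finite positive singular measure with compact support in $(0,\infty)$, and let $0\le\gamma\le1$ be a Borel function. For $f\in L^2(\sigma)$ put
\[
C_f(k)=\int\frac{f(\omega)\,d\sigma(\omega)}{\omega^2-k^2},\qquad W=2ik+C_1,\qquad T=\frac{2ik}W,\qquad R=T-1 .
\]
As a function of $k^2$, $W$ is of Blaschke type and has one zero $-\kappa^2$. Since $C_1$ is real a.e.\ on $\R$, we have $|T|^2+|R|^2=1$. With $c=-i\Res(T,i\kappa)$, the data $S=\{R,(\kappa,c)\}$ are admissible and $T=D/B$.

Let $\theta=\omega x+4\omega^3t$, and define $\theta'$ in the same way from $\omega'$. Put
\[
p_\omega(k)=\frac1{2\omega}\Bigl(\frac{e^{i\theta}}{k+\omega}-\frac{e^{-i\theta}}{k-\omega}\Bigr),\qquad
\mathfrak h(F,G)=\frac1{2\pi}\int_{\R+ih}R\xi_{x,t}FG^\#\,dk .
\]
On $H^2$, $\mathfrak h$ is the form of $\HH_{x,t}$. As in \cite{R21}, the relation $\langle\HH_{x,t}p_\omega,G\rangle=\mathfrak h(p_\omega,G)$ also defines $\HH_{x,t}p_\omega\in H^2$.

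\begin{corollary}\label{cor}
There is $q\in\X$ with the data $S$ such that the singular part of $\LL_q$ in $[0,\infty)$ is unitarily equivalent to multiplication by $\omega^2$ in $L^2(\gamma(1-\gamma)d\sigma)$, and
\[
u=-2\partial_x^2\log\det(I+\HH_{x,t})-2\partial_x^2\log\det(I+\Lambda_{x,t}).
\]
Here $\Lambda_{x,t}$ is the integral operator in $L^2(\gamma\,d\sigma)$ with kernel
\begin{multline*}
\frac1{2\omega\omega'}\Bigl(\frac{\sin(\theta-\theta')}{\omega-\omega'}-\frac{\sin(\theta+\theta')}{\omega+\omega'}\Bigr)\\
+\mathfrak h(p_{\omega'},p_\omega)-\langle(I+\HH_{x,t})^{-1}\HH_{x,t}p_{\omega'},\HH_{x,t}p_\omega\rangle .
\end{multline*}
For $t>0$ the solution is smooth, and hence classical.
\end{corollary}

\begin{proof}
Since $R=O(k^{-3})$ on $\R+ih$, the operator $\HH_{x,t}$ is of trace class. Thus $I+\HH_{x,t}$ is invertible and $\check H(S_{x,t})=H^2$. Also $\HH_{0,0}=0$.

We first show that $\|C_f\|_S=\|f\|_{L^2(\sigma)}$. For a Herglotz function $m$ without linear term, $(m(\lambda)-\ov{m(\mu)})/(\lambda-\bar\mu)$ is the reproducing kernel of the space of Cauchy transforms of $L^2$ of its measure. Division by $W$ maps the space of $W$ unitarily onto that of $-1/W$. The measure of $-1/W$ consists of $\pi^{-1}|T|^2dk$ on $k>0$ and the mass $c$ at $-\kappa^2$. Computing the jump and the residue shows that $C_f/W$ has density $-C_f$ with respect to it. Since $\J C_f=C_f$ a.e., we have $P_{C_f}=TC_f$, and the identity follows. By Lemma \ref{dual}, $C_f\in\cN(S)$.

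For $G\in H^2$ set
\[
\fs(G+C_f)=\int|f|^2(\gamma^{-1}-1)\,d\sigma,
\]
and set $\fs=\infty$ elsewhere. Since $\beta C_f-C_{\beta f}$ is a multiple of $(k^2-i)^{-1}$, this is a norming form. Let $q$ be its potential. The surjectivity of $\iota_x$ in the proof of Theorem \ref{thm:main} shows that $\mathbb P_{\rm s}L^2(0,\infty)$ is dense in the range of $\mathbb P_{\rm s}$. On it the Cayley transform of $\LL_q$ acts by $f\mapsto\beta f$. This proves the spectral claim.

To compute $\fg_{x,t}(C_f)$, put $F=\int fp_\omega\,d\sigma$ and $d=\eta_{x,t}F-C_f$. The function $d$ is entire and has bounded $L^2$ norms on the lines $0\le\im k\le h$. So $F\in\hat H(S_{x,t})$, and $[\TT_{x,t}F]=C_f$ by \eqref{split}.

Let $\Gamma$ be the real line with a large segment $[-r,r]$ replaced by the upper semicircle. When we move the integral in \eqref{inner} to $\Gamma$, the residue at $i\kappa$ cancels the discrete term. The integrals over $\Gamma$ of $RC_fC_f^\#$, $C_fC_f^\#$ and $(\J F)F^\#$ vanish, as one sees by closing the contour upward. Expanding $\|C_f+d\|_S^2$ therefore gives
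\[
\|F\|_{S_{x,t}}^2=\|f\|^2_{L^2(\sigma)}+\mathfrak h(F,F)+\frac1{2\pi}\int_\Gamma C_f^\#(d-\J d)\,dk .
\]
The last term is an integral of $C_f^\#d$ over a clockwise circle. By residues it equals
\[
i\int\ov{f(\omega)}\,\frac{d(\omega)-d(-\omega)}{2\omega}\,d\sigma(\omega),
\]
which is the quadratic form of the trigonometric part of the kernel. In the same way $\langle F,G\rangle_{S_{x,t}}=\mathfrak h(F,G)$ for $G\in H^2$. Minimizing over $F+H^2$ subtracts $\langle(I+\HH_{x,t})^{-1}\HH_{x,t}F,\HH_{x,t}F\rangle$.

In the variable $f/\gamma\in L^2(\gamma\,d\sigma)$, the form $\fs+\fg_{x,t}$ is thus that of $I+\Lambda_{x,t}$. The kernel is smooth in $\omega,\omega'$, so $\Lambda_{x,t}$ is of trace class, and Theorem \ref{thm:main} gives the formula. For $t>0$ the factor $\xi_{x,t}$ has Gaussian decay on $\R+ih$, so both determinants are smooth in $(x,t)$.
\end{proof}

Take $\sigma=4\rho\delta_1$ and $\gamma=1/2$. Then $\cH(q)$ has the kernel $k_z(k)+2\rho(1-k^2)^{-1}(1-\bar z^2)^{-1}$. By \cite{R21}, the potential \eqref{Q} has the data $S$, with $\psi_+(0,k)=1$ and $m_+=ik+2\rho/(1-k^2)$. So it has the same kernel, and $q=Q$. The second determinant is now the scalar
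\begin{multline*}
1+\rho(x+12t)-\frac\rho2\sin(2x+8t)\\
+\rho\operatorname{Re}\bigl[(I+\HH_{x,t})^{-1}\HH_{x,t}(k_1-\xi_{x,t}(1)k_{-1})\bigr](1).
\end{multline*}
This is the formula of \cite{R21}, except that the arXiv version has $\rho/2$ as the last coefficient. A factor $2$ is dropped there when the squared moduli in the $2\times2$ determinant are expanded.

The first line is the tau-function of Matveev's singular positon \cite{Mat}, and the second line keeps the sum positive. In this sense $u_1$ is a superposition of nonsingular positons, which may be indexed by a singular continuous measure. Part (3) of Theorem \ref{thm:main} shows that $u_1$ tends to zero in $H^{-1}$ of unit intervals, uniformly in their position. We do not claim that it tends to zero in $H^{-1}(\R)$.

\begin{thebibliography}{99}
\bibitem{ADM} Abraham, P. B.; DeFacio, B.; Moses, H. E. \emph{Two distinct local potentials with no bound states can have the same scattering operator}. Phys. Rev. Lett. 46 (1981), 1657--1659.
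\bibitem{dB} de Branges, L. \emph{Hilbert spaces of entire functions}. Prentice-Hall, 1968.
\bibitem{DT} Deift, P.; Trubowitz, E. \emph{Inverse scattering on the line}. Comm. Pure Appl. Math. 32 (1979), 121--251.
\bibitem{E1} Eckhardt, J.; Gesztesy, F.; Nichols, R.; Teschl, G. \emph{Weyl--Titchmarsh theory for Sturm--Liouville operators with distributional potentials}. Opuscula Math. 33 (2013), 467--563.
\bibitem{E2} Eckhardt, J.; Gesztesy, F.; Nichols, R.; Teschl, G. \emph{Inverse spectral theory for Sturm--Liouville operators with distributional potentials}. J. Lond. Math. Soc. 88 (2013), 801--828.
\bibitem{GGKM} Gardner, C. S.; Greene, J. M.; Kruskal, M. D.; Miura, R. M. \emph{Method for solving the Korteweg--de Vries equation}. Phys. Rev. Lett. 19 (1967), 1095--1097.
\bibitem{GR15} Grudsky, S.; Rybkin, A. \emph{Soliton theory and Hankel operators}. SIAM J. Math. Anal. 47 (2015), 2283--2323.
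\bibitem{GR22} Grudsky, S.; Rybkin, A. \emph{The inverse scattering transform for weak Wigner--von Neumann type potentials}. Nonlinearity 35 (2022), 2175.
\bibitem{HLT} Hundertmark, D.; Lieb, E. H.; Thomas, L. E. \emph{A sharp bound for an eigenvalue moment of the one-dimensional Schr\"odinger operator}. Adv. Theor. Math. Phys. 2 (1998), 719--731.
\bibitem{KV} Killip, R.; Vi\c{s}an, M. \emph{KdV is well-posed in $H^{-1}$}. Ann. of Math. 190 (2019), 249--305.
\bibitem{Ko} Kotani, S. \emph{Construction of KdV flow I. Tau function via Weyl function}. arXiv:1803.03056.
\bibitem{Ma} Marchenko, V. A. \emph{Sturm--Liouville operators and applications}. Revised edition. AMS Chelsea, 2011.
\bibitem{Mat} Matveev, V. B. \emph{Positons: slowly decreasing analogues of solitons}. Theor. Math. Phys. 131 (2002), 483--497.
\bibitem{NK} Novikov, R. G.; Khenkin, G. M. \emph{Oscillating weakly localized solutions of the Korteweg--de Vries equation}. Teoret. Mat. Fiz. 61 (1984), 199--213.
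\bibitem{PVY} Peherstorfer, F.; Volberg, A.; Yuditskii, P. \emph{CMV matrices with asymptotically constant coefficients. Szeg\H{o} over Blaschke class, scattering theory}. arXiv:0710.5213.
\bibitem{R21} Rybkin, A. \emph{The effect of a positive bound state on the KdV solution: a case study}. Nonlinearity 34 (2021), 1238--1261; arXiv:1905.08373.
\bibitem{R23} Rybkin, A. \emph{Norming constants of embedded bound states and bounded positon solutions of the Korteweg--de Vries equation}. arXiv:2112.08574.
\bibitem{R26} Rybkin, A. \emph{On the inverse scattering transform for the KdV equation with summable initial data}. arXiv:2604.14412.
\bibitem{Si} Simon, B. \emph{A canonical factorization for meromorphic Herglotz functions on the unit disk and sum rules for Jacobi matrices}. J. Funct. Anal. 214 (2004), 396--409.
\bibitem{TT} Tao, T.; Thiele, C. \emph{Nonlinear Fourier analysis}. arXiv:1201.5129.
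\bibitem{VY} Volberg, A.; Yuditskii, P. \emph{On the inverse scattering problem for Jacobi matrices with the spectrum on an interval, a finite system of intervals or a Cantor set of positive length}. Comm. Math. Phys. 226 (2002), 567--605.
\bibitem{L2} \emph{An inverse scattering transform for KdV with general square-integrable initial data}. Preprint, arXiv:2612.42381.
\end{thebibliography}
\end{document}
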